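\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title[The Cameron--Deza--Frankl problem]{A solution of the Cameron--Deza--Frankl problem on $L$-intersecting families of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_n$ be the set of all permutations of $[n]$. A family $\ff\subset\Sigma_n$ is \textit{$L$-intersecting} if the number of points on which two distinct members of $\ff$ agree always lies in $L$. In 1987, Cameron, Deza and Frankl asked whether for $n=rm$, $L=\{0,m,\ldots,(r-1)m\}$ and large $r$ such a family has at most $m^rr!$ members. We answer this positively for every $m$ and find all extremal families. More generally, we show that the bound $|\ff|\le\prod_{\ell\in L}(n-\ell)$, which is classical for permutation groups, holds for arbitrary families if the gaps in $L$ are bounded and $n$ is large.
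\end{abstract}
\maketitle

\section{Introduction}

As usual, $[n]$ stands for $\{1,\ldots,n\}$ and $\binom Xk$ for the collection of $k$-element subsets of $X$. For a set of integers $L$, a family of sets is {\it $L$-intersecting} if $|A\cap B|\in L$ for any two distinct members $A,B$. The case $L=\{t,t+1,\ldots\}$ is that of $t$-intersecting families, first studied by Erd\H os, Ko and Rado \cite{EKR}. For general $L\subset\{0,\ldots,k-1\}$, Deza, Erd\H os and Frankl \cite{DEF} proved that an $L$-intersecting family in $\binom{[n]}k$ has size at most $\prod_{\ell\in L}\frac{n-\ell}{k-\ell}$, provided $n>n_0(k)$. Another classical case is that of even intersections: by the Eventown theorem of Berlekamp \cite{Ber} and Graver \cite{Gra}, one cannot do better with even sets than to split the ground set into pairs and take all unions of pairs. A uniform version for an arbitrary modulus is due to Frankl and Tokushige \cite{FT}.

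The same questions can be asked about the set $\Sigma_n$ of permutations of $[n]$. We view a permutation as the edge set of a perfect matching in $K_{n,n}$, so that $|A\cap B|$ is the number of points on which $A$ and $B$ agree. Here the natural bound comes from group theory. Blichfeldt \cite{Bli} (see also Kiyota \cite{Kiy}) showed that if $L\subset\{0,\ldots,n-1\}$ and $\ff$ is an $L$-intersecting {\it subgroup} of $\Sigma_n$, then
\begin{equation}\label{eqbli}
|\ff|\le\prod_{\ell\in L}(n-\ell).
\end{equation}
For arbitrary families this may fail. For instance, the identity and all transpositions form an $\{n-4,n-3,n-2\}$-intersecting family, while the right-hand side of \eqref{eqbli} equals $24$.

For $t$-intersecting families, \eqref{eqbli} becomes $|\ff|\le(n-t)!$. This was conjectured for $n>n_0(t)$ by Frankl and Deza \cite{FD} and proved by Ellis, Friedgut and Pilpel \cite{EFP}. The range of $t$ was extended in \cite{KZ,KLMS,Kup}, and Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} have now found the largest $t$-intersecting families for all $t$ and large $n$. The bound $(n-t)!$ also holds when only the intersection $t-1$ is forbidden and $t\le cn/\log n$, as shown by Keller, Lifshitz and Sheinfeld \cite{KLS}.

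Much less is known when $L$ misses a positive proportion of all values. Cameron, Deza and Frankl \cite[Problem 5.12]{CDF} asked whether, for large $r$, every $\{0,m,\ldots,(r-1)m\}$-intersecting family in $\Sigma_{rm}$ satisfies \eqref{eqbli}, that is, has size at most $m^rr!$. The case $m=2$ is the Eventown problem for permutations. It was recently studied by Banerjee, Dewan and Mishra \cite{BDM}, from whom we quote the question. To our knowledge, the problem was open for every $m\ge2$, and even for $m=2$ the known upper bounds were exponentially far from $2^rr!$.

The value $m^rr!$ is attained by the wreath product $\Z_m\wr\Sigma_r$, which is a special case of the following construction. Let $n=t+rm$ and fix a matching $T$ with $t$ edges in $K_{n,n}$. On each side, split the remaining vertices into $r$ {\it blocks} of size $m$. For each left block and each right block, split the $m^2$ edges between them into $m$ matchings of size $m$, called {\it atoms}. The permutations that consist of $T$ and $r$ atoms form a {\it block family} with parameters $(t,m,r)$. It has $m^rr!$ members. Our main result says that block families are the only extremal ones.

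\begin{theorem}\label{thmmain}
There is an absolute constant $C$ with the following property. Let $m,r\ge1$ and $t\ge0$ be integers, put $n=t+rm$ and $h=\max\{m,t+1,2\}$, and assume that $n\ge h^{Ch}$. If $\ff\subset\Sigma_n$ is $\{t,t+m,\ldots,t+(r-1)m\}$-intersecting, then $|\ff|\le m^rr!$. Equality holds if and only if $\ff$ is a block family with parameters $(t,m,r)$.
\end{theorem}

The case $t=0$ solves the problem of Cameron, Deza and Frankl. The case $m=1$ is the theorem of \cite{EFP}, and for it we claim nothing new. It turns out that the arithmetic structure of $L$ is not needed for \eqref{eqbli}: it is enough that $L$ has no long gaps.

\begin{theorem}\label{thmgaps}
For every $h\ge2$ there is $n_0$ such that the following holds for all $n\ge n_0$. Let $L\subset\{0,\ldots,n-1\}$ contain at least one of any $h$ consecutive elements of $\{0,\ldots,n-1\}$. Then every $L$-intersecting family $\ff\subset\Sigma_n$ satisfies $|\ff|\le\prod_{\ell\in L}(n-\ell)$. If equality holds, then $\ff$ is contained in a block family $\bb$ with some parameters $(t,m,r)$, and $|\bb|/|\ff|$ equals $1$ or $\max\{m,2\}$.
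\end{theorem}

The proofs use the spread approximation method of Kupavskii and Zakharov \cite{KZ}. We follow the scheme by which Iarovikova and Kupavskii \cite{IK}, building on \cite{Kup}, proved their complete $t$-intersection theorem for spanning trees. One extracts spread pieces from suitable subfamilies, shows that the centres of the pieces inherit the intersection property, and finally proves that a single exceptional member forbids more than the whole remainder can make up for.

In those papers, the approximation is controlled by counting in the ambient family. This does not work here, because our families have size only about $(n!)^{1/m}$. Instead, we control the approximation by the unknown extremal function for smaller values of $n$.

Section~\ref{sec2} collects the facts on spread families and sets up notation. In Section~\ref{sec3}, we count permutations built from atoms and give a criterion for recognising block families. The proofs of both theorems are outlined in Section~\ref{sec4} and occupy the rest of the paper.

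\section{Preliminaries}\label{sec2}

For a family $\ff$ and a set $X$, we write
$$\ff[X]:=\{A\in\ff:\ X\subset A\},\qquad \ff(X):=\{A\setminus X:\ A\in\ff[X]\}.$$
For $R>1$, a non-empty family $\g$ is {\it $R$-spread} if $|\g(X)|\le R^{-|X|}|\g|$ for every set $X$. The next observation is the standard way of finding spread families.

\begin{observation}\label{obsspread}
Let $\g$ be non-empty, let $R>1$, and let $X$ maximize $R^{|X|}|\g[X]|$. Then $\g(X)$ is $R$-spread, $|\g|\le R^{|X|}|\g[X]|$, and $X$ contains the intersection of all members of $\g$.
\end{observation}

\begin{proof}
Compare $X$ with its supersets and with the empty set.
\end{proof}

The spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, as sharpened in \cite{FKNP,Rao}, provides an absolute constant $C_0\ge1$ with the following property. If $n\ge2$ and a family of sets of size at most $n$ is $(C_0\log_2n)$-spread, then a uniformly random subset of the ground set contains one of its members with probability greater than $1/2$. Applying this to a random set and its complement gives the following well-known statement, cf.\ \cite[Lemma 6]{IK}.

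\begin{lemma}\label{lemdisjoint}
Let $n\ge2$ and let $\g_1,\g_2$ be $(C_0\log_2n)$-spread families of sets of size at most $n$. Then some member of $\g_1$ is disjoint from some member of $\g_2$.
\end{lemma}

We shall compare different values of $n$, and for this distances are more convenient than intersections. The {\it distance} between two permutations $A,B$ is $|A\setminus B|$. Fix $h\ge2$ and a set $D$ of positive integers that contains at least one of any $h$ consecutive positive integers. A {\it code of order $n$} is a non-empty family in $\Sigma_n$ in which the distance between any two distinct members lies in $D$. Let $M(n)$ be the largest size of such a code, with $M(0)=1$, and put
$$g(n):=\prod_{d\in D,\ d\le n}d,\qquad c(n):=\frac{M(n)}{g(n)}.$$
Clearly, $M$ is non-decreasing and $c(n)\le n!$. Deleting common edges does not change distances. Hence, for a code $\ff$ of order $n$ and a set $X$ of at most $n$ edges,
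\begin{equation}\label{eqlink}
|\ff[X]|\le M(n-|X|).
\end{equation}

The following notation depends on the order $n$ under consideration. We put
$$L:=\{n-d:\ d\in D,\ d\le n\}=\{\ell_0<\ell_1<\ldots\},\qquad R:=n^{1/(100h)}.$$
Codes of order $n$ are exactly the non-empty $L$-intersecting families, and \eqref{eqbli} says that $c(n)\le1$. Note that $\ell_j<(j+1)h$ and $\ell_j-\ell_{j-1}\le h$. Put $n_1:=h^{C_1h}$, where the integer $C_1$ is a large absolute constant. For $n\ge n_1$ we have $R\ge h^{C_1/100}$ and $\log_2n=100h\log_2R$, and therefore
\begin{equation}\label{eqR}
n^{1/200}\ge R\ge2^{10}C_0h^2\log_2n.
\end{equation}
In particular, $n\ge2^{1000h}$. All numerical estimates for $n\ge n_1$ below follow from \eqref{eqR}.

\begin{lemma}\label{lemgrowth}
Let $n\ge n_1$, $j\ge1$ and $\ell_{j-1}<x\le n$. Then $R^{2x}g(n-x)\le n^{-0.9j}g(n)$.
\end{lemma}

\begin{proof}
Increasing $j$ if necessary, we may assume that exactly $j$ elements of $L$ are smaller than $x$. Then $x<(j+1)h\le2jh$. The ratio $g(n)/g(n-x)$ is the product of the $j$ largest elements of $D\cap[n]$, a set of size $s\ge\lfloor n/h\rfloor$. It is thus at least $s!/(s-j)!\ge(s!)^{j/s}\ge(s/e)^j\ge(n/3h)^j$. Consequently,
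$$R^{2x}\frac{g(n-x)}{g(n)}\le\Big(\frac{3hR^{4h}}n\Big)^j=\big(3hn^{-0.96}\big)^j\le n^{-0.9j}.$$
\end{proof}

\section{Reconstruction of block families}\label{sec3}

In this section, we are given a collection of pairwise edge-disjoint $m$-edge matchings in $K_{N,N}$. We again call them atoms, although they need not come from blocks. An edge is {\it light} if it lies in no atom. A {\it tiling} is a perfect matching that is a union of atoms. We write $V(a)$ for the set of vertices covered by a matching $a$, and say that $a$ is {\it at} $v$ if $v\in V(a)$.

Two distinct tilings are at distance at least $\max\{m,2\}$. For Theorem~\ref{thmgaps}, we have to allow for the possibility that this smallest distance is forbidden. For $p\in\{0,\max\{m,2\}\}$ and $N=rm>p$, put
$$b_p(N):=N(N-m)(N-2m)\cdots(p+m).$$
Thus $b_0(N)=m^rr!$, and $b_p(N)=m^rr!/p$ for $p>0$. Theorem~\ref{thmmain} only needs $p=0$. Our first lemma, which is in the spirit of Br\'egman's bound on permanents, shows that every light edge has a price.

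\begin{lemma}\label{lemcount}
Let $p\in\{0,\max\{m,2\}\}$ and let $N$ be a multiple of $m$ with $p<N\le n$. Assume that there are at least $z$ light edges. If $\g$ is a family of tilings with no two distinct members at distance $p$, then
$$|\g|\le b_p(N)\,e^{-z/(3mn)}.$$
\end{lemma}

\begin{proof}
We use induction on $N$. Take a vertex $v$ with the largest number $\lambda$ of incident light edges. There are $N-\lambda\le Ne^{-\lambda/n}$ atoms at $v$, and each tiling contains one of them.

Let $N=p+m$. Two tilings with a common atom are at distance at most $p$, so each atom lies in at most one member of $\g$. Since $b_p(N)=N$ and $z\le N\lambda\le3m\lambda$, the bound follows.

Let $N>p+m$. For an atom $a$ at $v$, delete $V(a)$ and keep only the atoms that avoid $V(a)$. At least $z-2m\lambda$ light edges remain, and the induction hypothesis applies to $\g(a)$. We get
$$|\g|\le Ne^{-\lambda/n}\cdot b_p(N-m)\,e^{-(z-2m\lambda)/(3mn)}\le b_p(N)\,e^{-z/(3mn)}.$$
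\end{proof}

Call an atom $a$ {\it good} if, for every atom $a'$ with $V(a')\cap V(a)\ne\emptyset$, each edge of $a'$ has an end in $V(a)$. In a block family all atoms are good. Conversely, sufficiently many good atoms force the block structure.

\begin{lemma}\label{lemblocks}
Let $N>4^{m+1}m^3$. Assume that there are no light edges and that there are at least $N/2$ good atoms at every vertex. Then $m$ divides $N$, and the atoms are those of a block family with parameters $(0,m,N/m)$.
\end{lemma}

\begin{proof}
If two atoms $a,a'$ share more than $m$ vertices, then some edge of $a'$ has both ends in $V(a)$. There are $m^2$ such edges and atoms are edge-disjoint. Hence any $m+1$ vertices are covered simultaneously by at most $m^2$ atoms.

Fix a vertex $v$ and a good atom $a$ at $v$. Every atom at $v$ shares at least $m$ vertices with $a$. By the pigeonhole principle, there are an $m$-set $U\subset V(a)$ and a collection $\mathcal A$ of at least $N/(2\cdot4^m)>2m^3$ good atoms at $v$, each covering $U$. A vertex outside $U$ is covered by at most $m^2$ atoms of $\mathcal A$. So for any atom $a'$ at $v$ there is $a''\in\mathcal A$ with $V(a')\cap V(a'')\subset U$. Since $a''$ is good, each of the $m$ edges of $a'$ has an end in $U$. Therefore $U\subset V(a')$, and each edge of $a'$ has exactly one end in $U$. It also follows that $U=:U(v)$ is precisely the set of vertices common to all atoms at $v$.

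There are exactly $N$ atoms at every vertex. If $w\in U(v)$, then all atoms at $v$ are at $w$, so the two vertices have the same atoms and $U(w)=U(v)$. Thus the sets $U(v)$ partition the vertex set into classes of size $m$. No class contains vertices $v,w$ from different sides, since otherwise the atom containing $vw$ would have an edge with two ends in $U(v)$. The vertex set of an atom is a union of classes, so it consists of one left class and one right class. These classes are the required blocks.
\end{proof}

Finally, we show that no other small distance can be avoided cheaply in a block family.

\begin{lemma}\label{lemdistance}
Let $\bb$ be a block family with parameters $(0,m,r)$, and let $k<r$ satisfy $km>\max\{m,2\}$. If no two members of $\g\subset\bb$ are at distance $km$, then $|\g|\le|\bb|/\lfloor(r-1)/k\rfloor$.
\end{lemma}

\begin{proof}
Label the atoms between each two blocks by the elements of $\Z_m$. The distance between two members of $\bb$ is $m$ times the number of left blocks at which they use different atoms. So the labelling gives a distance-preserving bijection between $\bb$ and the group $\Z_m\wr\Sigma_r$.

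This group contains $\lfloor(r-1)/k\rfloor$ elements at pairwise distance $km$. If $k=2$, then $m\ge2$, and for each block we take the element that shifts it by $1$ and fixes the rest. If $k=2j\ge4$, we take $j$-cycles on pairwise disjoint sets of blocks. If $k=2j+1$, we take $(j+1)$-cycles on sets of blocks that have one block in common and are otherwise disjoint. Each translate of the chosen set contains at most one member of $\g$, and we average over all translates.
\end{proof}

\section{Outline of the proof}\label{sec4}

We say that a code $\ff$ of order $n\ge n_1$ is {\it balanced} if
\begin{equation}\label{eqbal}
|\ff[X]|\le R^{|X|}\,\frac{g(n-|X|)}{g(n)}\,|\ff|
\end{equation}
for every set $X$ of at most $n$ edges. This property replaces the spreadness of the ambient family. By \eqref{eqlink}, we have the following.

\begin{observation}\label{obsbal}
If $n\ge n_1$ and $c(n-x)\le R^xc(n)$ for all $x\in[n]$, then every largest code of order $n$ is balanced.
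\end{observation}

First, we construct a spread approximation of a balanced code. It yields a matching $T$ and a system of atoms such that, apart from a tiny remainder, every member consists of $T$, atoms and light edges, and each light edge is used very rarely. Second, we deduce that $c$ is bounded and obtain a restriction on consecutive gaps of $L$. This step is only needed for Theorem~\ref{thmgaps}.

Third, we consider a balanced code that is as large as the relevant example. Light edges cost more than they contribute, so there are none. Lemma~\ref{lemblocks} then produces a block family, and we show that the remainder is empty.

It is left to verify the hypothesis of Observation~\ref{obsbal}. In Theorem~\ref{thmmain}, if the hypothesis kept failing, then $c$ would decay exponentially, which is impossible since $c\ge1$. In Theorem~\ref{thmgaps}, we use the boundedness of $c$, and show that $c(n)\ge1$ forces $D$ to contain a suitable arithmetic progression.

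\section{Spread approximation}\label{sec5}

Throughout this section, $\ff$ is a balanced code of order $n\ge n_1$. We put $t:=\ell_0$, $m:=\ell_1-\ell_0$ and $N:=n-t$.

\begin{theorem}\label{thmSA}
There are a matching $T$ with $t$ edges, a collection of pairwise edge-disjoint $m$-edge matchings (atoms) in the graph $Q\cong K_{N,N}$ obtained by deleting $V(T)$, and a family $\ff_0\subset\ff$ such that
\begin{itemize}
\item[(i)] every $A\in\ff_0$ contains $T$, as well as every atom with which it shares an edge;
\item[(ii)] every light edge of $Q$ lies in at most $n^{-1.8}|\ff|$ members of $\ff$;
\item[(iii)] $|\ff\setminus\ff_0|\le n^{-9h}|\ff|$.
\end{itemize}
\end{theorem}

Call a set $X$ a {\it core} if $|X|\le12h^2$ and $\g(X)$ is $R$-spread for some $\g\subset\ff$. A core lies in a member of $\ff$, so it is a matching. Cores play the role that kernels of sunflowers play in \cite{DEF}. We need two lemmas about them. The first one is the basic step of the method of \cite{KZ}.

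\begin{lemma}\label{lemcores}
For any two cores $X,Y$, possibly equal, we have $|X\cap Y|\in L$.
\end{lemma}

\begin{proof}
Let $\g_1(X)$ and $\g_2(Y)$ be $R$-spread. Discard the members of $\g_1(X)$ that meet $Y$ and the members of $\g_2(Y)$ that meet $X$. Each family loses a fraction of at most $12h^2/R\le1/2$, so what remains is $(R/2)$-spread. By \eqref{eqR} and Lemma~\ref{lemdisjoint}, we can choose disjoint sets $G_1,G_2$ from the two remaining families. Then $X\cup G_1$ and $Y\cup G_2$ belong to $\ff$, and their intersection is $X\cap Y$. They are distinct because $|X\cap Y|<n$.
\end{proof}

\begin{lemma}\label{lemfind}
Let $1\le j\le12h$ and let $\g\subset\ff$ satisfy $|\g|>n^{-0.9j}|\ff|$. Then there is a core of size at most $\ell_{j-1}$ that lies in some member of $\g$ and contains the intersection of all members of $\g$.
\end{lemma}

\begin{proof}
Take $X$ from Observation~\ref{obsspread}. If $|X|>\ell_{j-1}$, then \eqref{eqbal} and Lemma~\ref{lemgrowth} give
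$$|\g|\le R^{|X|}|\ff[X]|\le R^{2|X|}\frac{g(n-|X|)}{g(n)}|\ff|\le n^{-0.9j}|\ff|,$$
a contradiction. So $|X|\le\ell_{j-1}<12h^2$, and $X$ is the required core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSA}]
Lemma~\ref{lemfind} with $\g=\ff$ and $j=1$ gives a core $T$ of size at most $t=\min L$. By Lemma~\ref{lemcores}, $|T|=t$ and every core contains $T$.

We declare an $m$-set $a$ disjoint from $T$ to be an atom if $T\cup a$ is a core. Then $a$ is a matching in $Q$. If a core $X$ shares an edge with $a$, then $|X\cap(T\cup a)|$ is an element of $L$ larger than $\ell_0$. It is thus at least $\ell_1=|T\cup a|$, and so $a\subset X$. In particular, distinct atoms are edge-disjoint.

Suppose that an edge $x$ of $Q$ lies in more than $n^{-1.8}|\ff|$ members of $\ff$. Lemma~\ref{lemfind} with $j=2$ gives a core of size at most $\ell_1$ that contains $x$. This core also contains $T$, and its size lies in $L$, so the size is $\ell_1$. Hence $x$ lies in an atom, which proves (ii).

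Let $\ff_0$ consist of all members of $\ff$ that satisfy (i). The other members are covered by at most $n^2+1$ families: the family $\{A\in\ff:T\not\subset A\}$ and, for each atom $a$ and each $x\in a$, the family $\{A\in\ff:x\in A,\ a\not\subset A\}$. If one of them had more than $n^{-10.8h}|\ff|$ members, then Lemma~\ref{lemfind} with $j=12h$ would give a core that does not contain $T$, or a core that contains $x$ but not $a$. We have seen that both are impossible. Since $(n^2+1)n^{-10.8h}\le n^{-9h}$, we get (iii).
\end{proof}

\section{Passing to smaller orders}\label{sec6}

The approximation shows that $c$ is essentially unable to grow.

\begin{corollary}\label{cormono}
If a largest code of order $n\ge n_1$ is balanced, then
$$\min\{c(n-\ell_0),\,c(n-\ell_1)\}\ge(1-n^{-9h})\,c(n).$$
Moreover, $c(n)\le K:=2\cdot n_1!$ for every $n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmSA} to this code $\ff$. We have $|\ff_0|\le|\ff[T]|\le M(n-\ell_0)$ and $g(n)=g(n-\ell_0)$, which gives the bound on $c(n-\ell_0)$. Next, fix a vertex of $Q$. One of the $N$ edges of $Q$ at this vertex lies in at least $|\ff_0|/N$ members of $\ff_0$. By (ii), this edge belongs to an atom $a$. By (i), $|\ff_0|/N\le|\ff[T\cup a]|\le M(n-\ell_1)$. As $g(n)=Ng(n-\ell_1)$, this gives the bound on $c(n-\ell_1)$.

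Put $c^*(n)=\max_{j\le n}c(j)$. If $n>n_1$ and $c^*(n)>c^*(n-1)$, then Observation~\ref{obsbal} applies, and so $c^*(n-1)\ge c(n-\ell_1)\ge(1-n^{-9h})c^*(n)$. It remains to note that $c^*(n_1)\le n_1!$ and
\begin{equation}\label{eqprod}
\prod_{n\ge2}(1-n^{-9h})\ge\frac34.
\end{equation}
\end{proof}

The next lemma imitates familiar inequalities between the sizes of flats in a perfect matroid design, with cores in place of flats.

\begin{lemma}\label{lemconvex}
Assume that there is a balanced code $\ff$ of order $n\ge n_1$, and put $m_i=\ell_i-\ell_{i-1}$. Then $0\le m_2-m_1\le m_3-m_2$.
\end{lemma}

\begin{proof}
Choose $A\in\ff$ uniformly at random, and then choose $x_1,x_2,x_3\in A$ uniformly and independently. For a non-empty $I\subset[3]$, put $X_I=\{x_i:i\in I\}$. The tuple $(x_i)_{i\in I}$ has at most $n^{2|I|}$ possible values, and each is taken with probability $n^{-|I|}|\ff[X_I]|/|\ff|$. Therefore
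$$\Pr\Big[|\ff[X_I]|\le n^{-0.9(|I|+1)}|\ff|\Big]\le n^{0.1|I|-0.9}\le n^{-0.6}.$$
Outside this event, Lemma~\ref{lemfind} gives a core $Y_I\supset X_I$ with $|Y_I|\le\ell_{|I|}$, which we choose depending on the tuple only. Put $Y_\emptyset=T$. For $i\notin I$, the probability that $Y_I$ is defined and contains $x_i$ is at most $12h^2/n$. By the union bound, there is an outcome for which all eight cores are defined and $x_i\in Y_I$ if and only if $i\in I$. Fix this outcome.

We claim that $|Y_I|=\ell_{|I|}$ and $Y_I\subset Y_J$ whenever $I\subset J$. This is true for $I=\emptyset$, and we use induction on $|I|$. For $i\in I$, the set $Y_I\cap Y_J$ contains $Y_{I\setminus\{i\}}\cup\{x_i\}$, so its size exceeds $\ell_{|I|-1}$. By Lemma~\ref{lemcores}, its size is at least $\ell_{|I|}\ge|Y_I|$, and the claim follows.

If $I\ne J$ and $|I|=|J|$, then $Y_I\ne Y_J$, and so $|Y_I\cap Y_J|\le\ell_{|I|-1}$ by Lemma~\ref{lemcores}. All cores contain $T$, so inclusion--exclusion gives
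$$\ell_2\ge|Y_{\{1\}}\cup Y_{\{2\}}|\ge2\ell_1-\ell_0,\qquad
\ell_3\ge|Y_{\{1,2\}}\cup Y_{\{1,3\}}\cup Y_{\{2,3\}}|\ge3\ell_2-3\ell_1+\ell_0.$$
These are the two required inequalities.
\end{proof}

\section{Removing the remainder}\label{sec7}

We now turn the approximation into an exact description of large balanced codes.

\begin{theorem}\label{thmexact}
Let $\ff$ be a balanced code of order $n\ge n_1$. Put $t=\ell_0$ and $m=\ell_1-\ell_0$, and assume that $N:=n-t=rm$ for an integer $r$. Let $p\in\{0,\max\{m,2\}\}$ and $p\notin D$. If $|\ff|\ge b_p(N)$, then $|\ff|=b_p(N)$ and $\ff$ is contained in a block family with parameters $(t,m,r)$.
\end{theorem}

\begin{proof}
Put $b=b_p(N)$ and apply Theorem~\ref{thmSA}. We have $m\le h$ and
\begin{equation}\label{eqF0}
|\ff_0|\ge(1-n^{-9h})\,b.
\end{equation}

\textbf{Step I: there are no light edges.} Let $z\le n^2$ be the number of light edges in $Q$. By Theorem~\ref{thmSA} (ii), a member of $\ff$ contains on average at most $zn^{-1.8}\le n^{0.2}$ of them. By Markov's inequality and (iii), at least $b/3$ members of $\ff_0$ contain at most $2n^{0.2}$ light edges.

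Each of these members consists of $T$, a set $Y$ of light edges, and a tiling of $Q-V(Y)$ by the atoms that avoid $V(Y)$. In particular, $m$ divides $|Y|$. There are at most $n^{5n^{0.2}}$ choices of $Y$, and for each of them $Q-V(Y)$ has at least $z-4n^{1.2}$ light edges. Lemma~\ref{lemcount} gives
$$\frac b3\le n^{5n^{0.2}}\cdot b\cdot\exp\Big(-\frac{z-4n^{1.2}}{3mn}\Big),$$
and hence $z\le20hn^{1.2}\ln n\le n^{1.3}$.

Assume that $z\ge1$. Since $zn^{-1.8}\le n^{-0.5}$, the number of members of $\ff_0$ without light edges is at least
$$(1-zn^{-1.8}-n^{-9h})|\ff|\ge(1-2zn^{-1.8})\,b\ge b\,e^{-4zn^{-1.8}}>b\,e^{-z/(3mn)}.$$
After deleting $T$, these members are tilings of $Q$. This contradicts Lemma~\ref{lemcount}. Thus $z=0$, and $\ff_0(T)$ consists of tilings.

\textbf{Step II: all atoms are good.} Assume that an atom $a$ is not good. Then some edge avoids $V(a)$ while its atom does not. This edge becomes light when we delete $V(a)$ and keep only the atoms that avoid $V(a)$. By Lemma~\ref{lemcount}, $|\ff_0[a]|\le b_p(N-m)e^{-1/(3mn)}$, and any other atom lies in at most $b_p(N-m)=b/N$ members of $\ff_0$. Summing over the $N$ atoms at a vertex of $a$, we get
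$$|\ff_0|\le b\Big(1-\frac{1-e^{-1/(3mn)}}N\Big)\le(1-n^{-3})\,b,$$
contrary to \eqref{eqF0}. Now Lemma~\ref{lemblocks} shows that $T$ and the atoms define a block family $\bb\supset\ff_0$ with parameters $(t,m,r)$.

\textbf{Step III: $\ff\subset\bb$.} Assume that there is $B\in\ff\setminus\bb$. Call a pair formed by a left block and a right block {\it clean} if $B$ has no edge between them. Each block belongs to at most $m$ pairs that are not clean. If $T\not\subset B$, let $a$ be an atom in a clean pair. If $T\subset B$, then $B\setminus T$ is not a union of atoms, and we let $a$ be an atom with $0<|a\cap B|<m$. In both cases,
\begin{equation}\label{eqforb}
|(T\cup a)\cap B|\notin L\cup\{n\}.
\end{equation}

Put $k=p/m\in\{0,1,2\}$. Reserve $k$ left blocks and $k$ right blocks, none of them used by $a$, so that all $k^2$ pairs between them are clean. This is possible because $r\ge2m+3$. Let $\pp$ be the set of all matchings that are unions of atoms and, on the left side, cover exactly the blocks that are not reserved. Choosing the atoms one by one, we see that $|\pp|=b$. Each member of $\ff_0$ contains exactly one element of $\pp$. Since $p\notin D$, distinct members contain distinct elements.

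Remove the reserved blocks and the two blocks of $a$. On the remaining $r'=r-k-1$ blocks of each side, the clean pairs form a bipartite graph of minimum degree at least $r'-m\ge r'/2$, so this graph has a perfect matching. A theorem of M.~Hall \cite{Hall} says that a bipartite graph of minimum degree at least $\delta$ that has a perfect matching has at least $\delta!$ of them. Take one of these perfect matchings, choose an atom in each of its pairs, and add $a$. This produces at least $m^{r'}(r'-m)!$ elements $P\in\pp$.

If some $A\in\ff_0$ contained such a $P$, then the edges of $A$ outside $T\cup P$ would run between reserved blocks. We would get $A\cap B=(T\cup a)\cap B$, which is ruled out by \eqref{eqforb}. Using $b\le m^{r'+1}r!$ and $r'\ge r-3$, we conclude that
$$|\ff_0|\le b-m^{r'}(r'-m)!\le\Big(1-\frac1{mr^{m+3}}\Big)b\le(1-n^{-h-3})\,b.$$
This contradicts \eqref{eqF0}. Therefore $\ff\subset\bb$, and Lemma~\ref{lemcount} applied to $\ff(T)$ gives $|\ff|\le b$.
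\end{proof}

\section{Proof of Theorem~\ref{thmmain}}

Take $D=\{m,2m,\ldots,rm\}\cup\{n+1,n+2,\ldots\}$. By the choice of $h$, this set contains one of any $h$ consecutive positive integers. The families in the theorem are the codes of order $n$, and $g(n)=m^rr!$. We take $C=2C_1+1$, so that $n\ge2n_1^2$.

For every $j$ with $n_1\le j\le n$, we have $D\cap[j]=\{m,2m,\ldots,sm\}$ for some $s=s(j)$. A block family with parameters $(j-sm,m,s)$ is a code of order $j$ and size $g(j)=b_0(sm)$. Thus $c(j)\ge1$. Put
$$u(j):=\max_{0\le x\le j}2^{-x}c(j-x),\qquad\text{so that}\qquad u(j)=\max\Big\{c(j),\frac{u(j-1)}2\Big\}.$$

Let $n_1<j\le n$. If $u(j)=c(j)$, then every largest code of order $j$ is balanced by Observation~\ref{obsbal}. Theorem~\ref{thmexact} with $p=0$ shows that it is a block family, and so $u(j)=c(j)=1$. Otherwise, $u(j)=u(j-1)/2$. In either case,
$$u(j)\le\max\Big\{1,\frac{u(j-1)}2\Big\}.$$
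Since $u(n_1)\le n_1!\le2^{n_1^2}$ and $n-n_1\ge n_1^2$, we get $u(n)\le1\le c(n)\le u(n)$. So the first alternative holds for $j=n$: we have $M(n)=m^rr!$, and every largest code is a block family with parameters $(t,m,r)$. The theorem is proved.

\section{Proof of Theorem~\ref{thmgaps}}

Take $D=\{n-\ell:\ell\in L\}\cup\{n+1,n+2,\ldots\}$. If $c(n)<1$, then there is nothing to prove, so assume that $c(n)\ge1$. Put $t=\ell_0$, $m=\ell_1-\ell_0$ and $N=n-t$, where $\ell_0,\ell_1$ refer to the order $n$. We use constants $k_0<k_1<k_2<n_0$ that depend only on $h$. Here $k_0\ge n_1$ satisfies $k_0^{1/(100h)}\ge2K$, and $k_1=k_0+h^2$. The constant $k_2$ is sufficiently large in terms of $k_1$, and $n_0$ is sufficiently large in terms of $k_2$.

Recall that $c\le K$ by Corollary~\ref{cormono}. So, by Observation~\ref{obsbal}, the largest codes of order $j$ are balanced whenever $j\ge k_0$ and $c(j)\ge1/2$. We apply Corollary~\ref{cormono} to pass from $n$ to $N$, and then repeatedly to pass from an element of $D$ to the previous one. In view of \eqref{eqprod}, this gives $c(d)\ge(3/4)^2>1/2$ for all $d\in D$ with $k_0\le d\le n$. Since $M$ is non-decreasing and $g$ only changes at elements of $D$,
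\begin{equation}\label{eqdense}
\frac12\le c(j)\le K\qquad\text{for all }k_0+h\le j\le n.
\end{equation}

\textbf{Step I: the large distances form a progression.} Let $N=d_0>d_1>\ldots$ be the elements of $D\cap[n]$ and put $m_i=d_{i-1}-d_i$, so that $m_1=m$. Lemma~\ref{lemconvex} for the order $d_{i-1}$ shows that
$$0\le m_{i+1}-m_i\le m_{i+2}-m_{i+1}\qquad\text{whenever }d_{i-1}\ge k_0.$$
If $d_{i-1}\ge k_1$ and $m_{i+1}>m_i$, then this yields $m_i<m_{i+1}<\ldots<m_{i+h}$. That is impossible, since all gaps lie in $[h]$. Hence the elements of $D$ between $k_1$ and $n$ are exactly the integers between $k_1$ and $N$ that are congruent to $N$ modulo $m$.

\textbf{Step II: a block structure at an intermediate order.} We claim that there is $d\in D$ with $k_2\le d\le n$ such that
\begin{equation}\label{eqscale}
c(d)\ge\Big(1-\frac1{10d}\Big)c(d-m-1).
\end{equation}
Indeed, for any $d\in D$ in this range, the largest element of $D$ not exceeding $d-m-1$ is $d-2m$. If \eqref{eqscale} fails, then Corollary~\ref{cormono} for the order $d-m-1$ gives $c(d)\le(1-\frac1{20d})c(d-2m)$. If this happened for all $d=N,N-2m,\ldots$ down to $k_2$, then the divergence of the harmonic series and the bound $c\le K$ would give $c(N)<1/2$ for $n\ge n_0$. This contradicts \eqref{eqdense}.

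Fix such a $d$ and a largest code $\g$ of order $d$. It is balanced, and Theorem~\ref{thmSA} gives atoms of size $m$ in $K_{d,d}$ and a subfamily $\g_0$. (The fixed matching is empty because $d\in D$.) Put $\mu=M(d-m-1)$. Since $g(d)=d(d-m)g(d-m-1)$, inequalities \eqref{eqdense} and \eqref{eqscale} imply
\begin{equation}\label{eqG0}
\Big(d-\frac19\Big)(d-m)\mu\le|\g_0|\le|\g|\le2Kd(d-m)\mu.
\end{equation}

Let $a$ be an atom and let $w\notin V(a)$ be a vertex. There are $d-m$ edges $x$ at $w$ that avoid $V(a)$, and $|\g_0[a\cup\{x\}]|\le\mu$ for each of them by \eqref{eqlink}. Hence $|\g_0[a]|\le(d-m)\mu$. If $a$ is not good, then some edge $x$ avoids $V(a)$ while its atom does not, and $\g_0[a\cup\{x\}]$ is empty. Choosing $w$ on this edge, we get $|\g_0[a]|\le(d-m-1)\mu$. Finally, a light edge lies in at most $d^{-1.8}|\g|\le\frac12(d-m)\mu$ members of $\g_0$.

Now count the members of $\g_0$ according to their edge at a vertex $v$. If there is a light edge at $v$, or if at least $d/2$ atoms at $v$ are not good, then $|\g_0|\le(d-\frac12)(d-m)\mu$. This contradicts \eqref{eqG0}. Therefore Lemma~\ref{lemblocks} applies: $m$ divides $d$, and $\g_0$ lies in a block family $\bb'$ with parameters $(0,m,d/m)$. By Step I, $m$ divides $N$ as well, and $D$ contains all multiples of $m$ between $k_1$ and $N$. In particular,
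\begin{equation}\label{eqdensity}
|\g_0|\ge\frac{g(d)}3\ge\frac{|\bb'|}{3\cdot k_1!}.
\end{equation}

\textbf{Step III: the small distances.} Suppose that $km\notin D$ for some $k$ with $\max\{m,2\}<km\le N$. Then $km<k_1$, and Lemma~\ref{lemdistance} gives $|\g_0|\le|\bb'|/\lfloor(d/m-1)/k_1\rfloor$. As $d\ge k_2$, this contradicts \eqref{eqdensity}. So $D$ contains every multiple of $m$ that is larger than $\max\{m,2\}$ and at most $N$.

Put $p=0$ if $\max\{m,2\}\in D$, and $p=\max\{m,2\}$ otherwise. In both cases $p\notin D$ and $g(n)\ge b_p(N)$. Any largest code $\ff$ of order $n$ is balanced and satisfies $|\ff|\ge g(n)\ge b_p(N)$. By Theorem~\ref{thmexact}, we have $|\ff|=b_p(N)=g(n)$, and $\ff$ is contained in a block family $\bb$ with parameters $(t,m,N/m)$. Since $|\bb|/b_p(N)$ equals $1$ or $\max\{m,2\}$, the proof is complete.

\end{document}
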